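\documentclass[11pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gen}{gen}

\begin{document}

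\title{Sharp bounds for generators of Azumaya algebras over complex affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine how many elements may be needed to generate an Azumaya algebra over a finitely generated $\C$-ring of
  Krull dimension $d$. In degree $2$ the answer is $2\lfloor d/2 \rfloor + 2$. This improves the lower bound
  $2\lfloor d/4\rfloor+2$ of Gant and Williams and, for odd $d$, the upper bound $d+2$ of First and Reichstein. In degree
  $s \ge 3$ the answer is $\lfloor d/(s-1) \rfloor + 2$, so that the upper bound of First, Reichstein and Williams is
  attained. The lower bounds also hold over $\Q$, and they hold over every field once $d$ is replaced by $d-1$.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be a field, and let $s \ge 2$ and $d \ge 0$ be integers. The subject of this paper is a number, written
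$N_k(s,d)$, that measures how hard it can be to generate a twisted form of the $s \times s$ matrix algebra.

An algebra $A$ over a commutative ring $R$ is \emph{Azumaya of degree $s$} if it becomes isomorphic to the $s\times s$
matrix algebra after a faithfully flat extension of $R$. Write $\gen_R(A)$ for the least number of elements that
generate $A$ as an $R$-algebra. We define $N_k(s,d)$ to be the largest value of $\gen_R(A)$, as $R$ ranges over the
finitely generated $k$-rings of Krull dimension $d$ and $A$ over the Azumaya $R$-algebras of degree $s$.

First and Reichstein proved that $N_k(s,d) \le d+2$, \cite[Corollary 4.2]{FR17}. In the other direction, Gant and
Williams studied the cohomology of the space $B(r)$ of generating $r$-tuples of $\Mat_{2\times 2}(\C)$ modulo
conjugation, and deduced the following.

\begin{theorem}[Theorem 1.3 of \cite{GW24}] \label{th:GW}
  For all $d \ge 0$, one has $N_\C(2,d) \ge 2\lfloor d/4\rfloor + 2$.
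\end{theorem}

The two bounds differ by a factor of about $2$.\footnote{Slightly larger lower bounds, which also grow like $d/2$, are
  stated in the preprint \cite{Wil18} and in a remark in the arXiv version of \cite{FRW22}. They are
  $\lfloor d/2\rfloor+2$ and $2\lfloor (d+2)/4\rfloor+2$ respectively.} Our main result closes the gap.

\begin{theorem} \label{th:main}
  For all $d \ge 0$,
  \[ N_\C(2,d) = 2 \left\lfloor \frac d2 \right\rfloor + 2. \]
  More precisely:
  \begin{enumerate}
  \item[(a)] Let $k$ be any algebraically closed field and $R$ a finitely generated $k$-ring of Krull dimension $d$. Every
    Azumaya $R$-algebra of degree $2$ is generated by $2\lfloor d/2\rfloor+2$ elements.
  \item[(b)] There are a smooth $\C$-domain $R$ of dimension $d$ and an invertible $R$-module $L$ such that
    $\End_R(L \oplus R)$ requires $2\lfloor d/2\rfloor+2$ generators.
  \end{enumerate}
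\end{theorem}

Each half of the theorem improves an earlier bound.

First, the bound in (b) is larger than that of Theorem \ref{th:GW} for every $d \ge 2$, and it shows that the
First--Reichstein bound is attained when $d$ is even. A bound of this size cannot come from the topological lifting
problem used in \cite{GW24}. It is shown there that $B(r) \to B\PGL(2;\C)$ is $(2r-3)$-connected, and an affine variety
of dimension $d$ has the homotopy type of a CW complex of dimension at most $d$, so a continuous lift exists as soon as
$r \ge \lfloor d/2\rfloor+2$. The algebras we use for (b) are in fact topologically trivial. They are detected by
zero-cycles modulo rational equivalence.

Second, (a) shows that over an algebraically closed field the First--Reichstein bound is never attained when $d$ is
odd. Here $R$ may be singular and the Brauer class of the algebra is arbitrary. The proof is an induction on $d$ in steps
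of $2$, in which the last two generators are supplied by the cancellation theorem for affine surfaces of Murthy and Swan
\cite{MS76}.

\subsection*{Other degrees and other fields}

For $s \ge 3$, the best bounds we know of in the literature are these; see also the account in \cite{CF24}.

\begin{theorem}[Theorem 1.5 of \cite{FRW22}] \label{th:FRW}
  If $k$ is infinite, then $N_k(s,d) \le \lfloor d/(s-1) \rfloor + 2$. If $k$ has characteristic $0$ and $s \ge 3$, then
  $N_k(s,d) \ge \lfloor d/(2s-2) \rfloor + 2$.
\end{theorem}

We close this gap as well. In contrast to the case of degree $2$, parity plays no role.

\begin{theorem} \label{th:higher}
  For all $s \ge 3$ and $d \ge 0$,
  \[ N_\C(s,d) = \left\lfloor \frac{d}{s-1} \right\rfloor + 2. \]
\end{theorem}

To state what we prove over other fields, set
\[
  g(s,d) =
  \begin{cases}
    2\lfloor d/2 \rfloor + 2 & \text{if } s = 2; \\
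    \lfloor d/(s-1) \rfloor + 2 & \text{if } s \ge 3.
  \end{cases}
\]

\begin{theorem} \label{th:fields}
  Let $s \ge 2$ and $d \ge 1$.
  \begin{enumerate}
  \item[(a)] If $k$ is an extension of $\Q$ of transcendence degree at least $d$, or if $k$ has a nontrivial discrete
    valuation, then $N_k(s,d) \ge g(s,d)$.
  \item[(b)] For every field $k$, one has $N_k(s,d) \ge g(s,d-1)$.
  \end{enumerate}
  In both cases the bound is achieved by an algebra $\End_R(L \oplus R^{s-1})$, where $R$ is a smooth $k$-domain and $L$
  is an invertible $R$-module.
\end{theorem}

Part (a) covers $\Q$, $\mathbb{R}$, $\Q_p$ and $\F_p(t)$, and by Theorem \ref{th:FRW} it is an equality whenever $s \ge 3$
or $d$ is even. Part (b) and Theorem \ref{th:main}(a) give $N_k(2,d) = d+1$ for all odd $d$ and all algebraically closed
$k$. Some hypothesis on $k$ is necessary in (a), see Remark \ref{rem:Fp}. We do not determine $N_k(s,d)$ for every field.
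For instance, when $d$ is odd we leave open whether $N_\Q(2,d)$ is $d+1$ or $d+2$.

\medskip

The lower bounds join two lines of earlier work. The idea of obstructing generation of an Azumaya algebra by a class in
the Chow group of codimension $(r-1)(s-1)$ is due to Williams \cite{Wil18}, who also suggested that the factor of $2$
was an artifact of the Lefschetz theorem used to cut down the dimension of the examples. Separately, line bundles on
affine varieties for which a high power of $c_1$ is nonzero have been used to find \emph{modules} that require many
generators: over $\C$ by Gorchinskiy \cite{Gor13}, and over general fields by First, Florence and Rosengarten
\cite{FFR24}. We compute an obstruction for $\End_R(L \oplus R^{s-1})$ directly in terms of $c_1(L)$ in Section
\ref{sec:chern}, and evaluate it on line bundles of this kind in Section \ref{sec:cycles}. We need a power of $c_1(L)$ to
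survive multiplication by $2$, so we construct the line bundles in full, but the techniques for doing so are not new.
They go back to Mumford \cite{Mum69}, Bloch and Srinivas \cite{BS83}, and Mohan Kumar \cite{MK85}.

\section{Preliminaries} \label{sec:prelim}

Rings are commutative. Algebras are associative and have a unit, which belongs to every subalgebra. We use the following
notation.
\begin{itemize}
\item $R$ is a finitely generated $k$-ring and $X = \Spec R$. We identify finitely generated projective $R$-modules with
  vector bundles on $X$.
\item $A$ is an Azumaya $R$-algebra of degree $s \ge 2$. If $R \neq 0$, then $A$ is not commutative and so
  $\gen_R(A) \ge 2$.
\item For $x \in X$, the residue field is $k(x)$, the fibre $A \otimes_R k(x)$ is $A(x)$, and the image of $a \in A$ in
  $A(x)$ is $a(x)$.
\item $\CH^*(W)$ is the Chow ring of a smooth variety $W$, with integer coefficients. Our reference for Chow groups and
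  Chern classes is \cite{Ful98}.
\item A scheme of negative dimension is empty.
\end{itemize}

The next two lemmas are standard. For the first, compare \cite[Lemma 2.1]{FR17}.

\begin{lemma} \label{lem:nakayama}
  Elements $a_1, \dots, a_r$ generate $A$ if and only if $a_1(x), \dots, a_r(x)$ generate the $k(x)$-algebra $A(x)$ for
  every closed point $x \in X$.
\end{lemma}
\begin{proof}
  Let $A'$ be the subalgebra generated by the $a_i$. Its image in $A(x)$ is the subalgebra generated by the $a_i(x)$. Apply
  Nakayama's lemma to the finitely generated $R$-module $A/A'$.
\end{proof}

\begin{lemma} \label{lem:general}
  Suppose $k$ is algebraically closed. Let $F$ be a vector bundle of rank $n$ on a finite-type $k$-scheme $W$, and let
  $\tau$ be a section of $F$. Let $V$ be a finite-dimensional vector space and $\phi: V \to \Hoh^0(W,F)$ a linear map whose
  image generates $F$. Then for all $v$ in a dense open subset of $V$, the zero locus of $\tau + \phi(v)$ has dimension
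  at most $\dim W - n$.
\end{lemma}
\begin{proof}
  The pairs $(w,v)$ such that $\tau+\phi(v)$ vanishes at $w$ form an affine-space bundle over $W$ of relative dimension
  $\dim V - n$. This has dimension $\dim W + \dim V - n$, so the general fibre of its projection to $V$ has dimension at
  most $\dim W - n$.
\end{proof}

The cancellation theorem we need is the following. It has no smoothness hypothesis.

\begin{theorem}[{\cite[Theorem 1]{MS76}, \cite{Sus77}}] \label{th:MS}
  Let $S$ be a finitely generated ring of Krull dimension at most $2$ over an algebraically closed field. Every stably
  free $S$-module of rank $2$ is free.
\end{theorem}

\section{Severi--Brauer schemes} \label{sec:SB}

We translate generation of $A$ into a question about sections of a vector bundle. Let $\ell \subset \OO^s$ be the
tautological line bundle on $\PP^{s-1}$. Restricting a matrix to $\ell$ and projecting to $\OO^s/\ell$ gives a surjection
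of vector bundles
\begin{equation} \label{eq:model}
  \Mat_{s \times s}(\OO) \to \Hom(\ell, \OO^s/\ell).
\end{equation}
This map is $\GL(s)$-equivariant and the scalars act trivially on both sides, so it is $\PGL(s)$-equivariant. Twisting by
the $\PGL(s)$-torsor associated to $A$ turns $\PP^{s-1}$ into the Severi--Brauer scheme $\pi: P \to X$, which is smooth
and proper of relative dimension $s-1$, and turns \eqref{eq:model} into a surjection
\[ \pi^*A \to T. \]
Here $T$ is the relative tangent bundle, of rank $s-1$. For $a \in A$, let $\sigma_a \in \Hoh^0(P,T)$ denote the image of
$a$. Over a geometric point of $X$, the element $a$ becomes a matrix and $\sigma_a$ vanishes exactly at the lines that
this matrix preserves.

\begin{proposition} \label{pr:criterion}
  If $a_1, \dots, a_r$ generate $A$, then $\sigma_{a_1}, \dots, \sigma_{a_r}$ have no common zero on $P$. The converse
  holds if $s=2$ and $k$ is algebraically closed.
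\end{proposition}
\begin{proof}
  The matrices preserving a given line form a proper subalgebra, which gives the first statement. By Burnside's theorem
  \cite{LR04}, a set of $2 \times 2$ matrices over an algebraically closed field that has no common invariant line
  generates the matrix algebra. The converse therefore follows from Lemma \ref{lem:nakayama}.
\end{proof}

From here until the end of Section \ref{sec:odd}, we assume that $s=2$ and that $k$ is algebraically closed. Then $T$ is
a line bundle, and its restriction to the fibre $P_x \cong \PP^1$ over a closed point is $\OO(2)$.

\begin{proposition} \label{pr:split}
  If $Y \subset P$ is a closed subscheme that is affine, then
  \[ \pi^*A|_Y \cong T|_Y \oplus T|_Y^{-1} \oplus \OO_Y^2. \]
\end{proposition}
\begin{proof}
  The kernel of \eqref{eq:model} consists of the matrices preserving $\ell$. It maps equivariantly onto
  $\End(\ell) \oplus \End(\OO^2/\ell) = \OO^2$, on which the action is the trivial one, and the kernel of this map is
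  $\Hom(\OO^2/\ell, \ell)$. After twisting, we obtain a filtration of $\pi^*A$ by subbundles with successive quotients
  $T^{-1}$, $\OO_P^2$ and $T$. Such a filtration splits over an affine scheme.
\end{proof}

The scheme $P$ is not affine, and neither is the zero locus of $\sigma_a$ if $a(x)$ is a scalar for some $x$. The next
proposition says that points of this kind are the only difficulty.

\begin{proposition} \label{pr:affine}
  Let $a_1, \dots, a_n \in A$, and suppose that for each closed point $x \in X$ at least one $a_i(x)$ is not a scalar. Let
  $Y \subset P$ be the common zero locus of the $\sigma_{a_i}$, with its reduced structure. Then $Y$ is affine, and the map
  \[ A \to \Hoh^0(Y, T|_Y), \qquad a \mapsto \sigma_a|_Y \]
  is surjective.
\end{proposition}
\begin{proof}
  Let $x$ be a closed point of $X$. Only scalar matrices preserve every line, so the map
  $A(x)/k \to \Hoh^0(P_x, \OO(2))$ is injective. Both sides have dimension $3$, so it is bijective.

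  By hypothesis, the scheme-theoretic fibre $Y_x$ lies in the zero scheme of a nonzero section of $\OO(2)$. It is
  therefore finite, of length $e \le 2$. The map $Y \to X$ is proper, so the set of points of $X$ having a
  positive-dimensional fibre is closed. This set contains no closed point, so it is empty. Thus $Y \to X$ is finite and $Y$
  is affine.

  It follows that $\Hoh^0(Y,T|_Y)$ is a finitely generated $R$-module whose fibre at $x$ is $\Hoh^0(Y_x, T|_{Y_x})$. The
  restriction $\Hoh^0(P_x, \OO(2)) \to \Hoh^0(Y_x, T|_{Y_x})$ is surjective because $\Hoh^1(\PP^1, \OO(2-e)) = 0$. Hence the
  map in the statement is surjective at every closed point, and Nakayama's lemma applies.
\end{proof}

\section{The case of \texorpdfstring{$d \le 1$}{d at most 1}} \label{sec:curves}

The induction starts with curves. The following lemma is a known consequence of Tsen's theorem. We include a proof since
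our curves may be singular and reducible.

\begin{lemma} \label{lem:tsen}
  If $R$ is reduced and $\dim R \le 1$, then $A \cong \End_R(E)$ for a projective module $E$ of rank $2$.
\end{lemma}
\begin{proof}
  Let $\tilde R$ be the normalization of $R$ and $I$ the conductor. The ring $\tilde R$ is a product of copies of $k$ and
  coordinate rings of smooth curves. The Brauer group of a regular domain embeds in that of its fraction field, so Tsen's
  theorem gives $A \otimes_R \tilde R \cong \End_{\tilde R}(\tilde E)$ with $\tilde E$ projective of rank $2$. The ring $R/I$
  is artinian with residue fields $k$, so $A/IA \cong \End_{R/I}((R/I)^2)$.

  Over the artinian ring $\tilde R/I$ we now have two $A$-modules that are free of rank $2$, namely $\tilde E/I\tilde E$
  and $(\tilde R/I)^2$. By the Skolem--Noether theorem for local rings, they are isomorphic as
  $A \otimes_R \tilde R/I$-modules. Patching $\tilde E$ and $(R/I)^2$ along such an isomorphism gives an $A$-module $E$ that
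  is projective of rank $2$ over $R$, by \cite[\S 2]{Mil71}. At each closed point, $A \to \End_R(E)$ is a homomorphism of
  simple algebras of dimension $4$. It is therefore an isomorphism.
\end{proof}

\begin{proposition} \label{pr:curves}
  If $\dim R \le 1$, then $A$ is generated by $2$ elements.
\end{proposition}
\begin{proof}
  By Lemma \ref{lem:nakayama}, we may assume $R$ is reduced, so that $A = \End_R(E)$. Serre's splitting theorem
  \cite{Ser58} says that any projective $R$-module $F$ of rank $2$ has a free summand of rank $1$, so that
  $F \cong R \oplus \det F$. Applying this twice, we find $E \cong R \oplus L$ for an invertible module $L$, and
  $L \oplus L^{-1} \cong R^2$. The algebra
  \[ A = \begin{bmatrix} R & L^{-1} \\ L & R \end{bmatrix} \]
  is generated by its off-diagonal part $L \oplus L^{-1}$, and hence by a basis of that module.
\end{proof}

\section{The case of odd \texorpdfstring{$d$}{d}} \label{sec:odd}

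We now prove the upper bound. The plan is to remove from $X$ a closed subset $C$ of codimension $2$, away from which $A$
has three independent sections. By induction, all but two of the generators can be chosen so that they already generate
$A$ over $C$. The corresponding sections of $T$ then vanish on an affine surface that avoids $\pi^{-1}(C)$, and on such a
surface $T$ is generated by two sections.

\begin{proposition} \label{pr:upper}
  Let $k$ be algebraically closed and $m \ge 1$. If $\dim R \le 2m-1$, then every Azumaya $R$-algebra $A$ of degree $2$ is
  generated by $2m$ elements.
\end{proposition}
\begin{proof}
  The case $m=1$ is Proposition \ref{pr:curves}. Suppose that $m \ge 2$ and that the result holds for $m-1$. Set $n = 2m-2$.
  Let $Q = A/R\cdot 1$, which is a vector bundle of rank $3$ on $X$.

  \smallskip\noindent\emph{Step 1: the subset $C$.}
  Choose a finite-dimensional $k$-subspace $V_0 \subset A$ that generates $A$ as an $R$-module. Let $[\lambda:\mu]$ be
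  coordinates on $\PP^1$. A pair $(b,c) \in V_0^2$ gives a section $\lambda b + \mu c$ of the rank-$3$ bundle
  $\OO(1) \boxtimes Q$ on $\PP^1 \times X$, and these sections generate the bundle. By Lemma \ref{lem:general}, we may fix
  $(b,c)$ so that the zero locus has dimension at most $2m-3$. Let $C \subset X$ be the image of this locus. It is closed,
  $\dim C \le 2m-3$, and
  \begin{equation} \label{eq:indep}
    1,\ b(x),\ c(x) \text{ are linearly independent for every closed point } x \notin C.
  \end{equation}

  \smallskip\noindent\emph{Step 2: the first $n$ generators.}
  Let $I \subset R$ be the ideal of $C$. By induction, there are $a_1', \dots, a_n' \in A$ whose images generate $A/IA$. If
  $C$ is empty, take them to be $0$. Choose a finite-dimensional $k$-subspace $V \subset IA$ that generates $IA$ as an
  $R$-module, and consider elements
  \[ a_i = a_i' + v_i, \qquad (v_1, \dots, v_n) \in V^n. \]
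  Let $Y \subset P$ be the reduced common zero locus of $\sigma_{a_1}, \dots, \sigma_{a_n}$.

  If $x$ is a closed point of $C$, then the elements $a_i(x) = a_i'(x)$ generate $A(x)$, whatever the $v_i$ may be. In
  particular they are not all scalars, and $Y$ does not meet $\pi^{-1}(C)$.

  If $x \notin C$ is a closed point, then $V \to A(x)$ is surjective. Therefore $V^n$ generates both the bundle
  $Q^{\oplus n}$ on $X \setminus C$ and the bundle $T^{\oplus n}$ on $P \setminus \pi^{-1}(C)$. We apply Lemma
  \ref{lem:general} to each, and fix $(v_1, \dots, v_n)$ in the intersection of the two dense open sets. The first bundle
  has rank $3n = 6m-6 > 2m-1$, so there is no point of $X \setminus C$ at which all the $a_i$ are scalars. The second has
  rank $n$ and $\dim P \le 2m$, so $\dim Y \le 2$.

  The hypothesis of Proposition \ref{pr:affine} now holds at every closed point of $X$. Hence $Y$ is affine and
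  $A \to \Hoh^0(Y,T|_Y)$ is surjective.

  \smallskip\noindent\emph{Step 3: the last two generators.}
  If $Y$ is empty, we are done by Proposition \ref{pr:criterion}. Otherwise, since $Y$ avoids $\pi^{-1}(C)$, it follows from
  \eqref{eq:indep} that $1$, $b$ and $c$ span a trivial subbundle of rank $3$ in $\pi^*A|_Y$. As $Y$ is affine,
  \[ \pi^*A|_Y \cong \OO_Y^3 \oplus \det(\pi^*A|_Y). \]
  Proposition \ref{pr:split} shows that the determinant is trivial, and then that
  \[ T|_Y \oplus T|_Y^{-1} \oplus \OO_Y^2 \cong \OO_Y^4. \]
  By Theorem \ref{th:MS}, the bundle $T|_Y \oplus T|_Y^{-1}$ is free of rank $2$. Its quotient $T|_Y$ is therefore generated
  by two sections. Lift these to elements $a_{n+1}, a_{n+2} \in A$.

  A common zero of $\sigma_{a_1}, \dots, \sigma_{a_n}$ lies on $Y$, where $\sigma_{a_{n+1}}$ and $\sigma_{a_{n+2}}$ do not both
  vanish. By Proposition \ref{pr:criterion}, the $2m$ elements $a_1, \dots, a_{n+2}$ generate $A$.
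\end{proof}

\begin{remark} \label{rem:Fp}
  Over $k = \overline{\F}_p$, one generator can be saved in even dimensions $d \ge 2$ as well. Since $3(d-1) > d$, Lemma
  \ref{lem:general} gives $d-1$ elements that satisfy the hypothesis of Proposition \ref{pr:affine} and have
  $\dim Y \le 2$. A projective module of rank $2$ over a finitely generated $\overline{\F}_p$-ring of dimension at most $2$
  has a free summand of rank $1$, \cite{MKMR88}. So $T|_Y \oplus T|_Y^{-1}$ is free, and we finish as in Step 3. Thus
  $N_{\overline{\F}_p}(2,d) \le d+1$, and Theorem \ref{th:fields}(a) does not extend to all fields.
\end{remark}

\section{Chern classes} \label{sec:chern}

We return to an arbitrary field $k$ and arbitrary degree $s \ge 2$. In this section $X = \Spec R$ is smooth and integral,
$L$ is a line bundle on $X$, and
\[ h = c_1(L) \in \CH^1(X), \qquad E = L \oplus R^{s-1}, \qquad A = \End_R(E). \]

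\begin{proposition} \label{pr:obstruction}
  Suppose $A$ is generated by $r$ elements.
  \begin{enumerate}
  \item[(a)] If $s \ge 3$, then $h^{(r-1)(s-1)} = 0$.
  \item[(b)] If $s=2$ and $r$ is odd, then $2h^{r-1} = 0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Necessarily $r \ge 2$. The scheme $P$ is the bundle of lines in $E$. Let $\ell \subset \pi^*E$ be the tautological line
  bundle and $\xi = c_1(\ell^{-1})$. By the projective bundle theorem, $\CH^*(P)$ is a free $\CH^*(X)$-module with basis
  $1, \xi, \dots, \xi^{s-1}$. The exact sequence
  \[ 0 \to \OO_P \to \pi^*E \otimes \ell^{-1} \to T \to 0 \]
  gives $c(T) = (1+\xi+h)(1+\xi)^{s-1}$. Since $T$ has rank $s-1$, the term of degree $s$ vanishes:
  \begin{equation} \label{eq:relation}
    (\xi+h)\xi^{s-1} = 0.
  \end{equation}
  The term of degree $s-1$ is
  \[ c_{s-1}(T) = u + (s-1)v, \qquad \text{where } u = \xi^{s-1} \text{ and } v = (\xi+h)\xi^{s-2}. \]
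  From \eqref{eq:relation} we get $uv=0$ and $\xi u = -hu$. The latter implies $u^r = (-h)^{(r-1)(s-1)}\xi^{s-1}$.

  By Proposition \ref{pr:criterion}, the bundle $T^{\oplus r}$ has a nowhere vanishing section. Its top Chern class is
  therefore $0$:
  \begin{equation} \label{eq:euler}
    0 = c_{s-1}(T)^r = (-h)^{(r-1)(s-1)}\xi^{s-1} + (s-1)^r v^r.
  \end{equation}

  If $s \ge 3$, then $2s-4 \ge s-1$, so $v^2 = 0$ by \eqref{eq:relation}. The coefficient of $\xi^{s-1}$ in \eqref{eq:euler}
  gives (a).

  If $s=2$, then $v = \xi+h$ and $\xi v = 0$, so $v^r = h^{r-1}(\xi+h)$. Equation \eqref{eq:euler} becomes
  \[ 0 = \bigl(1 + (-1)^{r-1}\bigr) h^{r-1} \xi + h^r, \]
  and the coefficient of $\xi$ gives (b).
\end{proof}

\begin{corollary} \label{cor:lower}
  If $2h^e \neq 0$ in $\CH^e(X)$ for some $e \ge 0$, then $\gen_R(A) \ge g(s,e)$.
\end{corollary}
\begin{proof}
  The hypothesis implies that $2h^j \ne 0$ for all $j \le e$. If $s \ge 3$ and $A$ is generated by $r$ elements, then
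  $(r-1)(s-1) > e$ by Proposition \ref{pr:obstruction}(a), so $r \ge \lfloor e/(s-1) \rfloor + 2$. If $s=2$, then Proposition
  \ref{pr:obstruction}(b) rules out generation by $2\lfloor e/2\rfloor + 1$ elements, and hence by any smaller number.
\end{proof}

\section{Zero-cycles and the proofs of Theorems \ref{th:main}, \ref{th:higher} and \ref{th:fields}} \label{sec:cycles}

It remains to find line bundles to which Corollary \ref{cor:lower} applies with $e$ as large as possible. Over $\C$, we
use a product of punctured elliptic curves and the diagonal argument of \cite{BS83}.

\begin{proposition} \label{pr:elliptic}
  Let $d \ge 1$ and let $k$ be an extension of $\Q$ of transcendence degree at least $d$. There is a smooth integral affine
  $k$-variety $X$ of dimension $d$, and a line bundle $L$ on $X$, such that $c_1(L)^d$ has infinite order in $\CH^d(X)$.
\end{proposition}
\begin{proof}
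  Choose $t_1, \dots, t_d \in k$ algebraically independent over $\Q$. Let $D_i \subset \A^2_k$ be the smooth, geometrically
  integral curve
  \[ (t_i^3+1)\,y^2 = x^3+1, \]
  and let $z_i = (t_i,1) \in D_i(k)$. Set
  \[ X = D_1 \times \dots \times D_d, \qquad L = \bigotimes_{i=1}^d \pr_i^*\OO(z_i), \qquad z = (z_1, \dots, z_d). \]
  Each class $\pr_i^*[z_i]$ has square $0$, since it comes from a curve. Therefore $c_1(L)^d = d!\,[z]$, and we must show that
  $[z]$ is not torsion. Suppose that it is.

  Let $D$ be the projective elliptic curve over $\Q$ with affine equation $y^2 = x^3+1$. Let $J = D^d$, let $W \subset J$ be
  the product of the affine parts, and let $K = \Q(W)$. The generic point of $W$ determines a rational point $\delta$ of
  $W_K$. Rescaling the coordinates $y$ gives an isomorphism $X_{\bar k} \cong W_{\bar k}$. It carries $z$ to a
  $\bar k$-point of $W$ whose $x$-coordinates are $t_1, \dots, t_d$, and which therefore lies over the generic point of $W$.
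  That is, there is an embedding $K \subset \bar k$ under which $z$ corresponds to $\delta_{\bar k}$. So $[\delta_{\bar k}]$ is
  torsion.

  We claim that $[\delta] \in \CH^d(W_K)$ is torsion. A rational equivalence $n'\delta_{\bar k} \sim 0$, with $n' > 0$, is
  defined over a finitely generated extension of $K$. It spreads out to a rational equivalence
  $n'(\delta \times S) \sim 0$ on $W_K \times_K S$, for some smooth $K$-variety $S$. Restrict this to the fibre over a closed
  point of $S$ and push forward to $W_K$. We obtain $n[\delta] = 0$, where $n$ is $n'$ times the degree of the point.

  View $W_K$ as an open subset of the generic fibre of $\pr_1 : J \times J \to J$. The closure of $\delta$ is the diagonal
  $\Delta$. Taking closures of the curves that occur in a rational equivalence $n\delta \sim 0$, we obtain a rational
  equivalence of $d$-dimensional cycles
  \begin{equation} \label{eq:diagonal}
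    n\Delta \sim \sum_j n_j Z_j
  \end{equation}
  on $J \times J$, in which each $Z_j$ either fails to dominate the first factor or lies in $J \times (J \setminus W)$. In
  both cases, one of the two projections of $Z_j$ has dimension less than $d$.

  Extend scalars in \eqref{eq:diagonal} from $\Q$ to $\C$. Let $\omega$ be a nonzero holomorphic $d$-form on the complex
  torus $J(\C)$, and consider the closed $2d$-form $\eta = \pr_1^*\omega \wedge \pr_2^*\overline\omega$. For each $j$, one of
  the two factors of $\eta$ vanishes on the smooth locus of $Z_j(\C)$, so the integral of $\eta$ over $Z_j(\C)$ is $0$.
  Rationally equivalent cycles are homologous, and so
  \[ 0 = n \int_{\Delta(\C)} \eta = n \int_{J(\C)} \omega \wedge \overline\omega. \]
  This is a contradiction, since $\omega \wedge \overline\omega$ is a nonzero constant multiple of a volume form.
\end{proof}

When $k = \C$, the curves $D_i$ are noncompact Riemann surfaces, so the bundle $L$ just constructed is topologically
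trivial, as claimed in the introduction.

Over a discretely valued field we use a torsion class instead. As in \cite{MK85}, it is found on the complement of a
hypersurface all of whose closed points have degree divisible by a given prime.

\begin{proposition} \label{pr:valuation}
  Let $d \ge 1$ and let $k$ be a field having a discrete valuation with uniformizer $t$. Let $p > d$ be an odd prime, and
  let $X$ be the complement in $\PP^d_k$ of the hypersurface $H$ defined by
  \[ x_0^p + t x_1^p + \dots + t^d x_d^p = 0. \]
  Then $X$ is a smooth integral affine variety, and $2c_1(\OO(1))^d \ne 0$ in $\CH^d(X)$.
\end{proposition}
\begin{proof}
  Only the last assertion needs proof. Let $\hat k$ be the completion of $k$, and let $F/\hat k$ be an extension of finite
  degree $n$ such that $H$ has an $F$-point $[x_0: \dots : x_d]$. The valuation, normalized by $w(t)=1$, extends to a
  valuation $w : F^\times \to \frac1n\Z$. Two of the nonzero terms $t^ix_i^p$ must have the same valuation, since the terms
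  sum to $0$. Thus $(i-j)/p = w(x_j) - w(x_i)$ lies in $\frac1n\Z$ for some $i \ne j$. As $0 < |i-j| < p$, it follows that
  $p$ divides $n$.

  Now let $z$ be a closed point of $H$. Every residue field of the artinian ring $k(z) \otimes_k \hat k$ has degree divisible
  by $p$ over $\hat k$, by the previous paragraph. The dimension of this ring over $\hat k$, which is $[k(z):k]$, is therefore
  divisible by $p$. The exact sequence
  \[ \CH_0(H) \to \CH_0(\PP^d_k) \to \CH_0(X) \to 0 \]
  shows that the degree induces a homomorphism $\CH^d(X) \to \Z/p\Z$. It sends $2c_1(\OO(1))^d$ to $2$, which is not $0$.
\end{proof}

\begin{corollary} \label{cor:anyfield}
  Let $k$ be any field and $d \ge 1$. There is a smooth integral affine $k$-variety $X$ of dimension $d$, and a line bundle
  $L$ on $X$, such that $2c_1(L)^{d-1} \neq 0$.
\end{corollary}
\begin{proof}
  If $d=1$, take $X = \A^1$ and $L = \OO$. Otherwise, choose an odd prime $p \ge d$, let $t$ be the coordinate on $\A^1$,
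  and let $X \subset \A^1 \times \PP^{d-1}$ be the affine open subset where $\sum_{i=0}^{d-1} t^i x_i^p \ne 0$. Let
  $L = \OO(1)$. The generic fibre of $X \to \A^1$ is the variety of Proposition \ref{pr:valuation} in dimension $d-1$ over
  $k(t)$. The class $2c_1(L)^{d-1}$ is nonzero there, so it is nonzero on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fields}]
  For (a), apply Corollary \ref{cor:lower} with $e=d$ to the line bundle of Proposition \ref{pr:elliptic} or Proposition
  \ref{pr:valuation}. For (b), apply it with $e = d-1$ to the line bundle of Corollary \ref{cor:anyfield}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
  The upper bound is part of Theorem \ref{th:FRW}. The lower bound is given by $\Mat_{s\times s}(\C)$ when $d=0$. When
  $d \ge 1$, it is Theorem \ref{th:fields}(a), which applies because $\C$ has infinite transcendence degree over $\Q$.
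\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Set $m = \lfloor d/2 \rfloor + 1$. Then $d \le 2m-1$, so Proposition \ref{pr:upper} gives (a). For (b), take $R = L = \C$
  when $d=0$, and use Theorem \ref{th:fields}(a) with $k = \C$ and $s=2$ when $d \ge 1$. Together these show that
  \[ N_\C(2,d) = 2 \left\lfloor \frac d2 \right\rfloor + 2. \qedhere \]
\end{proof}

\end{document}
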